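\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\G}{\Gamma}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\I}{\boldsymbol{I}}
\newcommand{\M}{\boldsymbol{M}}
\newcommand{\N}{\boldsymbol{N}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\PP}{\boldsymbol{P}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\ch}{\boldsymbol{\chi}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On Graphs Cospectral with Hamming Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Keywords: Distance-regular graph; Hamming graph; Cospectral graphs;
Spectral characterization; Partial distance-regularity

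\noindent 2020 Mathematics Subject Classification: 05E30, 05C50

\begin{abstract}
\noindent A graph with the spectrum of a distance-regular graph need not be
distance-regular. We show that for Hamming graphs this cannot happen once the
alphabet is large: for every $D$, the graph $H(D,q)$ is determined by its
spectrum whenever $q\ge 25D^2$. To our knowledge, no Hamming graph of diameter
at least four was known to have this property. The proof has two parts. Using
two positive semidefinite polynomials in the adjacency matrix, we first show
that a graph with the spectrum of $H(D,q)$ is locally the disjoint union of $D$
cliques of size $q-1$. By counting quadrangles and pentagons, we then show that
a graph with this spectrum and this local structure is the Hamming graph as
soon as $q>D$. The latter bound is sharp, and for $q=D\ge3$ we show that there
is exactly one other such graph.
\end{abstract}

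\section{Introduction}

Distance-regular graphs \cite{bcn,dkt} have few distinct eigenvalues, and their
intersection numbers can be recovered from their spectra. It is therefore
natural to ask whether a graph that looks distance-regular from the spectral
point of view has to be distance-regular. In general the answer is no, and some
combinatorial information must be added. The spectral excess theorem of Fiol
and Garriga \cite{fg} asks for the number of vertices at extremal distance. The
theory of almost distance-regular graphs of Dalf\'o, Van Dam, Fiol, Garriga, and
Gorissen \cite{ddfgg} asks for regularity up to a given distance, and poses the
problem of how large this distance must be. The strongest possible conclusion
is that nothing needs to be added, and that the graph is even determined by its
spectrum.

This conclusion is known for few families of unbounded diameter; see
\cite{dh} and \cite[Section 10]{dkt}. The polygons, the Odd graphs, the doubled
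Odd graphs, and the folded cubes of odd dimension are examples, but each of
these families has only finitely many members of a given diameter. It fails for
the Johnson graphs of diameter at least three \cite{dhks}. For the Hamming
graphs $H(D,q)$ the situation is mixed. There are nonisomorphic cospectral
graphs if $q=2$ and $D\ge4$ \cite{hoffman}, if $q=4$ and $D\ge 2$ (the Doob
graphs), and if $D\ge q\ge3$ (cf.\ \cite{hs} and Section \ref{sec:lines}). On
the other hand, Shrikhande \cite{shr} showed that $H(2,q)$ is determined by its
spectrum for $q\ne4$, and Bang, Van Dam, and Koolen \cite{bdk} showed the same
for $H(3,q)$ with $q\ge36$. They also proved that, for fixed $D$ and
sufficiently large $q$, a graph cospectral with $H(D,q)$ has the same local
graphs as $H(D,q)$. The step from the local to the global structure was made
for $D=3$ by Bang and Koolen \cite{bk}. As far as we know, there was no pair
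$(D,q)$ with $D\ge4$ for which $H(D,q)$ was known to be determined by its
spectrum.

Our main result is that {\em $H(D,q)$ is determined by its spectrum for all $D$
and all $q\ge25D^2$} (Theorem \ref{thm:main}). In particular, for every
diameter there are infinitely many distance-regular graphs that are determined
by their spectra.

We proceed as follows. Section \ref{sec:pre} collects the background, and
introduces the two positive semidefinite matrices on which our estimates are
based. In Section \ref{sec:local} we recover the local graphs from the spectrum
when $q\ge25D^2$. In Section \ref{sec:global} we determine, for all $D$ and all
$q\ge\max\{D,3\}$, the graphs that have both the spectrum and the local graphs
of $H(D,q)$. This extends the result of \cite{bk} from diameter three to every
diameter. In Section \ref{sec:char} we combine the two parts and pose a problem
about the remaining range $D<q<25D^2$.

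\section{Preliminaries}\label{sec:pre}

All graphs are finite and simple. We first fix our notation and recall the
facts about Hamming graphs that we need.

\subsection{Spectra and distance-regularity}

Let $\G$ be a graph with $n$ vertices and adjacency matrix $\A$. We write
$\G_i(u)$ for the set of vertices at distance $i$ from $u$, and
$a^{(\ell)}_{uv}=(\A^\ell)_{uv}$ for the number of walks of length $\ell$ from
$u$ to $v$. The {\em local graph} $\Delta(u)$ is the subgraph induced on
$\G_1(u)$. Thus $a^{(2)}_{uv}$ is the number of common neighbours of $u$ and
$v$, and $a^{(3)}_{uu}$ is twice the number of edges of $\Delta(u)$. The
characteristic vectors of a vertex $u$ and of a set $C$ are denoted by $\e_u$
and $\ch_C$.

For $v\in\G_i(u)$, consider the numbers of neighbours of $v$ in $\G_{i-1}(u)$,
$\G_i(u)$, and $\G_{i+1}(u)$. If they depend only on $i$, then they are called
{\em well-defined}, and are denoted by $c_i$, $a_i$, and $b_i$, respectively. A
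connected graph is {\em distance-regular} if all of these numbers are
well-defined, and {\em $m$-partially distance-regular} if those up to $c_m$ are
\cite{ddfgg}. A graph is {\em determined by its spectrum} if every graph with
the same adjacency spectrum is isomorphic to it.

The {\em Hamming graph} $H(D,q)$ has as vertices the words of length $D$ over
an alphabet of size $q\ge2$, two words being adjacent if they differ in exactly
one coordinate. It is distance-regular with $c_i=i$ and $b_i=(D-i)(q-1)$, and
its eigenvalues are
\begin{equation}\label{eq:spec}
qj-D,\quad\mbox{with multiplicity } \binom Dj(q-1)^{D-j}\qquad(j=0,1,\dots,D).
\end{equation}
Its intersection numbers almost characterize it.

\begin{theo}[Egawa \cite{egawa}]\label{thm:egawa}
A distance-regular graph with the intersection numbers of $H(D,q)$ is
isomorphic to $H(D,q)$, or $q=4$ and it is a Doob graph.
\end{theo}

Here a Doob graph is a Cartesian product of copies of $K_4$ and at least one
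copy of the Shrikhande graph. Its local graphs contain an induced hexagon.

Now let $\G$ be cospectral with $H(D,q)$. Then $\tr p(\A)$ is the same for the
two graphs, for every polynomial $p$. In particular, the average degree of $\G$
equals its largest eigenvalue, which is simple. Hence $\G$ is connected and
regular, with
$$
n=q^D \quad\mbox{vertices and degree}\quad \delta=D(q-1).
$$
Moreover,
\begin{equation}\label{eq:triangles}
\frac1n\sum_u a^{(3)}_{uu}=\delta(q-2).
\end{equation}

\subsection{Lines and the dual graph}\label{sec:lines}

We say that $\G$ is {\em locally $DK_{q-1}$} if every local graph is the
disjoint union of $D$ cliques of size $q-1$. The Hamming graph $H(D,q)$ is an
example. In such a graph the maximal cliques are called {\em lines}. Every line
has $q$ vertices, every vertex is on $D$ lines, every edge is on exactly one
line, and every triangle is contained in a line. Consequently, a vertex outside
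a line has at most one neighbour on that line.

The {\em dual graph} $\G^*$ has the lines as vertices, two lines being adjacent
if they meet. Three pairwise intersecting lines have a common vertex, since
otherwise their intersections would form a triangle that is not on a line.
Suppose that $D=q$. Then $\G^*$ is again locally $qK_{q-1}$, its lines
correspond to the vertices of $\G$, and $\G^{**}\cong\G$. In this case the
vertex-line incidence matrix $\N$ is square, and $\N\N^\top-q\I$ and
$\N^\top\N-q\I$ are the adjacency matrices of $\G$ and $\G^*$. Hence these
graphs are cospectral.

For example, let $q\ge3$. Two nonadjacent vertices of $H(q,q)$ have at most two
common neighbours, whereas some nonadjacent vertices of $H(q,q)^*$ have $q$. So
these cospectral graphs are not isomorphic. By taking the Cartesian product of
$H(q,q)^*$ with $H(D-q,q)$, we obtain for all $D\ge q\ge3$ a graph that is
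cospectral with $H(D,q)$, locally $DK_{q-1}$, and not distance-regular.

\subsection{Two positive semidefinite polynomials}

Let $\G$ be cospectral with $H(D,q)$, and define
$$
\PP=\A+D\I,\qquad \M=\PP(\PP-q\I),\qquad \R=(\PP-2q\I)\M .
$$
We write $\boldsymbol{X}\preceq\boldsymbol{Y}$ if $\boldsymbol{Y}-\boldsymbol{X}$
is positive semidefinite. The idea of bounding numbers of common neighbours by
the spectrum, as in part $(b)$ below, is taken from \cite{bdk}.

\begin{lema}\label{lem:psd}
Let $\G$ be cospectral with $H(D,q)$, where $q\ge D\ge3$.
\begin{itemize}
\item[$(a)$] The matrices $\PP$, $\M$, and $\R$ are positive semidefinite, and
$$
\R\preceq(D-2)q\M,\qquad \A^2\M\preceq(D+2)q\R+4q^2\M .
$$
\item[$(b)$] We have $\M_{uu}=D(D-1)$ and $|\M_{uv}|\le D(D-1)$ for all $u,v$.
If $u,v$ are distinct and nonadjacent, then $a^{(2)}_{uv}=\M_{uv}$. If they are
adjacent, then $q-D^2-D\le a^{(2)}_{uv}\le q+D^2-3D$.
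\item[$(c)$] For every vertex $u$, we have
$$
\R_{uu}=D(D-1)(D-2)+a^{(3)}_{uu}-\delta(q-2)\qquad\mbox{and}\qquad \R_{uu}<qD^3.
$$
\end{itemize}
\end{lema}
\begin{proof}
On the eigenspace of $\A$ for $qj-D$, the matrices $\PP$, $\M$, and $\R$ have
the nonnegative eigenvalues $qj$, $q^2j(j-1)$, and $q^3j(j-1)(j-2)$. For
$j\le1$, both sides of the inequalities in $(a)$ vanish. For $2\le j\le D$ they
follow from $j-2\le D-2$ and
$$
(qj-D)^2\le q^2j^2\le(D+2)q\cdot q(j-2)+4q^2 .
$$
Next, $\M=\A^2+(2D-q)\A+D(D-q)\I$. Its diagonal entries are
$\delta+D(D-q)=D(D-1)$, and these bound all entries because $\M$ is positive
semidefinite. For adjacent $u,v$ we have $\M_{uv}=a^{(2)}_{uv}+2D-q$, and $(b)$
follows. Finally, expanding $\R$ as a polynomial in $\A$ gives
$$
\R_{uu}=a^{(3)}_{uu}+3(D-q)\delta+D(D-q)(D-2q),
$$
which is the formula in $(c)$. The bound follows from
$\R_{uu}\le(D-2)q\M_{uu}$.
\end{proof}

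\section{From the spectrum to the local graphs}\label{sec:local}

Throughout this section $\G$ is cospectral with $H(D,q)$, where $D\ge3$ and
$q\ge25D^2$. Since $D^2\le0.04q$ and $D^2+D+1\le\frac{13}9D^2<0.06q$, Lemma
\ref{lem:psd}$(b)$ gives
\begin{align}
|\M_{uv}|&<0.04q &&\mbox{for all } u,v,\label{eq:M}\\
a^{(2)}_{uv}&<0.04q &&\mbox{for distinct nonadjacent } u,v,\label{eq:mu}\\
0.94q+1<a^{(2)}_{uv}&<1.04q-1 &&\mbox{for adjacent } u,v.\label{eq:lambda}
\end{align}
The clique arguments in the tradition of Bose, Laskar, and Metsch (see
\cite{metsch}) do not apply directly, because they would need the bound in
(\ref{eq:mu}) to be of order $q/D$. We get around this by looking only at the
vertices that are in at most the average number of triangles.

We call a vertex $u$ {\em sparse} if $a^{(3)}_{uu}\le\delta(q-2)$. By Lemma
\ref{lem:psd}$(c)$, a sparse vertex satisfies
\begin{equation}\label{eq:sparse}
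\R_{uu}\le D(D-1)(D-2).
\end{equation}
This improves the general bound on $\R_{uu}$ by a factor $q$.

\subsection{Cliques at a sparse vertex}

\begin{lema}\label{lem:cliques}
Let $u$ be sparse. Then $\G_1(u)$ can be partitioned into maximal cliques of
$\Delta(u)$, each with more than $0.6q$ vertices.
\end{lema}
\begin{proof}
Let $v\in\G_1(u)$. Let $W$ be the set of neighbours of $v$ in $\Delta(u)$, let
$Z=\G_1(u)\setminus(W\cup\{v\})$, and let $e(W,Z)$ be the number of edges
between $W$ and $Z$. We first show that $e(W,Z)$ is small.

Since $\R$ is positive semidefinite, (\ref{eq:sparse}) and Lemma
\ref{lem:psd}$(c)$ give
$$
\R_{uv}^2\le\R_{uu}\R_{vv}<qD^6\le q^4/25^3,
$$
so that $\R_{uv}<0.008q^2$. From $\A\M=\R+(2q-D)\M$ and (\ref{eq:M}) we obtain
$$
\sum_{w\in\G_1(u)}\M_{wv}=\R_{uv}+(2q-D)\M_{uv}<0.088q^2 .
$$
On the left, the term $w=v$ is positive. By (\ref{eq:M}) and (\ref{eq:lambda}),
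the terms with $w\in W$ add up to at least $-(1.04q)(0.04q)$. For $w\in Z$, the
term $\M_{wv}=a^{(2)}_{wv}$ is at least the number of neighbours of $w$ in $W$.
Hence
$$
e(W,Z)<0.088q^2+0.0416q^2<0.13q^2 .
$$

Let $C$ be the set of vertices of $W$ that have at least $0.54q$ neighbours in
$W$. As $|W|<1.04q$, any two vertices of $C$ have more than $0.04q$ common
neighbours. By (\ref{eq:mu}) they are adjacent, so $C\cup\{v\}$ is a clique. By
(\ref{eq:lambda}), a vertex of $W\setminus C$ has more than $0.94q$ neighbours
in $W\cup Z$, and hence more than $0.4q$ in $Z$. Therefore
$|W\setminus C|<0.13q^2/(0.4q)=0.325q$, and $|C|>0.94q-0.325q>0.6q$. Thus every
vertex of $\Delta(u)$ is in a maximal clique of $\Delta(u)$ with more than
$0.6q$ vertices.

Suppose that two distinct such cliques $C_1,C_2$ share a vertex. Then
$|C_1\cup C_2|<1.04q$ by (\ref{eq:lambda}). By maximality there are nonadjacent
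vertices in $C_1\setminus C_2$ and $C_2\setminus C_1$, so
$|C_1\cap C_2|<0.04q$ by (\ref{eq:mu}). This gives $|C_1|+|C_2|<1.08q$, a
contradiction.
\end{proof}

The sizes of these cliques are not known precisely enough to tell how many
there are. For this we use the smallest eigenvalue.

\begin{lema}\label{lem:number}
Let $u$ be sparse. Then the partition of Lemma \ref{lem:cliques} has at most
$D$ cliques.
\end{lema}
\begin{proof}
Let $C_1,\dots,C_r$ be the cliques, and put $s_i=|C_i|$. For $v\in C_i$ and
$j\ne i$, let $\psi_j(v)$ be the number of neighbours of $v$ in $C_j$. By
maximality, $v$ is nonadjacent to some vertex of $C_j$, so $\psi_j(v)<0.04q$ by
(\ref{eq:mu}). Let $\eta$ be the sum of all numbers $\psi_j(v)$, that is, the
number of ordered pairs of adjacent vertices in different cliques.

To bound $\eta$, we estimate $\x^\top\M\x$ in two ways, where
$\x=\A\e_u=\sum_i\ch_{C_i}$. By Lemma \ref{lem:psd} and (\ref{eq:sparse}),
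$$
\x^\top\M\x=(\A^2\M)_{uu}\le(D+2)q\R_{uu}+4q^2\M_{uu}<qD^4+4q^2D^2<0.162q^3 .
$$
On the other hand, $\ch_{C_i}^\top\M\ch_{C_i}\ge0$ for each $i$, so
$\x^\top\M\x$ is at least the sum of $\M_{vw}$ over all ordered pairs $(v,w)$
in different cliques. The adjacent pairs contribute at least $-0.04q\eta$. If
$v\in C_i$ and $w\in C_j$ are nonadjacent, then
$\M_{vw}=a^{(2)}_{vw}\ge\psi_j(v)+\psi_i(w)$. So the nonadjacent pairs
contribute at least
$$
2\sum_{i\ne j}\sum_{v\in C_i}\psi_j(v)\bigl(s_j-\psi_j(v)\bigr)\ge2(0.56q)\eta .
$$
Hence $1.08q\eta<0.162q^3$, that is, $\eta<0.15q^2$.

Now let $\y=\e_u-\sum_i s_i^{-1}\ch_{C_i}$. Since $\PP$ is positive
semidefinite,
$$
0\le\y^\top\PP\y=D-2r+\sum_{i}\frac{s_i-1+D}{s_i}
+\sum_{i\ne j}\frac{\ch_{C_i}^\top\A\ch_{C_j}}{s_is_j}.
$$
We have $s_i>0.6q$ and $\sum_is_i=\delta$, so $\sum_i1/s_i<\delta/(0.6q)^2$.
Also $(D-1)\delta<D^2q\le0.04q^2$. It follows that
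$$
r-D\le\frac{(D-1)\delta+\eta}{(0.6q)^2}<\frac{0.04+0.15}{0.36}<1 .
$$
As $r$ is an integer, $r\le D$.
\end{proof}

\subsection{Counting triangles}

The two lemmas imply that no vertex is in fewer triangles than the average.

\begin{theo}\label{thm:local}
Let $D\ge3$ and $q\ge25D^2$. Then every graph cospectral with $H(D,q)$ is
locally $DK_{q-1}$.
\end{theo}
\begin{proof}
Let $u$ be sparse. By Lemmas \ref{lem:cliques} and \ref{lem:number}, $\G_1(u)$
is partitioned into $r\le D$ cliques, say of sizes $s_1,\dots,s_r$. By
Cauchy--Schwarz,
$$
\delta(q-2)\ge a^{(3)}_{uu}\ge\sum_{i=1}^rs_i(s_i-1)\ge\frac{\delta^2}{r}-\delta
\ge\frac{\delta^2}{D}-\delta=\delta(q-2).
$$
So equality holds throughout. This means that $r=D$, that $s_i=q-1$ for all
$i$, and that there are no edges between different cliques. In particular, no
vertex has $a^{(3)}_{uu}<\delta(q-2)$. By (\ref{eq:triangles}), every vertex
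then has $a^{(3)}_{uu}=\delta(q-2)$. Thus every vertex is sparse, and the
result follows.
\end{proof}

\section{From the local graphs to distance-regularity}\label{sec:global}

In this section we no longer assume that $q$ is large. We let $D\ge2$ and
$q\ge3$, and we let $\G$ be a graph that is cospectral with $H(D,q)$ and
locally $DK_{q-1}$.

\subsection{Quadrangles and pentagons}

A walk is {\em reduced} if any two consecutive edges are on different lines. A
{\em quadrangle} or {\em pentagon} is a closed reduced walk of length four or
five, respectively, whose last and first edges are also on different lines.
These are counted as walks, that is, with a starting vertex and a direction.

\begin{lema}\label{lem:count}
The graph $\G$ has $n\delta(D-1)(q-1)$ quadrangles and no pentagons.
\end{lema}
\begin{proof}
Let $\F_j$ be the matrix whose $uv$-entry is the number of reduced walks of
length $j$ from $u$ to $v$. Extend such a walk by one edge. This edge leaves
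the last line, or goes to one of the $q-2$ other vertices of that line, or goes
back. Hence $\F_1=\A$, $\F_2=\A^2-(q-2)\A-\delta\I$, and
$$
\F_j\A=\F_{j+1}+(q-2)\F_j+(D-1)(q-1)\F_{j-1}\qquad(j\ge2).
$$
So $\F_j$ is a polynomial in $\A$ whose coefficients depend only on $D$ and
$q$. Therefore $\tr\F_j$ is the same for $\G$ and $H(D,q)$.

There are no closed reduced walks of length three, since every triangle is on a
line. Consider a closed reduced walk $u_0,u_1,u_2,u_3,u_0$. If $u_3,u_0,u_1$
were on a line, then $u_1$ and $u_3$ would be equal or adjacent, and so
$u_1,u_2,u_3$ would be on a line. Thus the walk is a quadrangle, and the number
of quadrangles is $\tr\F_4$.

Next, consider a closed reduced walk $u_0,u_1,\dots,u_4,u_0$ that is not a
pentagon. Then $u_4,u_0,u_1$ are on a line. Moreover $u_1\ne u_4$, since
otherwise $u_1,u_2,u_3,u_4$ would be a closed reduced walk of length three. So
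$u_1,u_2,u_3,u_4,u_1$ is a quadrangle, and $u_0$ is one of the $q-2$ other
vertices on the line of its last edge. Conversely, each such choice gives a
closed reduced walk that is not a pentagon. The number of pentagons is
therefore $\tr\F_5-(q-2)\tr\F_4$.

It remains to count in $H(D,q)$. There, consecutive edges are on different
lines precisely when they change different coordinates. A closed walk changes
no coordinate exactly once, so one of length at most five involves at most two
coordinates. In a quadrangle or pentagon these must alternate cyclically. This
is impossible for a pentagon. A quadrangle is determined by its first two
edges, and these can be chosen in $n\delta(D-1)(q-1)$ ways.
\end{proof}

\subsection{Near pairs and their bridges}

A {\em near pair} $(u,L)$ consists of a line $L$ and a vertex $u\notin L$ that
has a neighbour on $L$. This neighbour $f$ is unique, and we call it the
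{\em foot} of the pair. There are $n\delta(D-1)$ near pairs. A {\em bridge} of
$(u,L)$ is a path $u,w,v$ with $v\in L\setminus\{f\}$ and $w\ne f$.

For such a bridge, $w\notin L$ and $v$ is not adjacent to $u$. The line $uw$
does not contain $f$, since otherwise $f,w,v$ would be a triangle and $w$ would
be on $L$. We call the line $uw$ the {\em row} of the bridge, and the vertex
$v$ its {\em column}. As $v$ has at most one neighbour on the line $uw$, a
bridge is determined by its row and column. In this way the bridges of $(u,L)$
form a set of cells in an array with $D-1$ rows and $q-1$ columns. We say that
$(u,L)$ has {\em row type} if this set is exactly one full row, and
{\em column type} if it is exactly one full column.

\begin{lema}\label{lem:types}
If $q>D$, then every near pair has row type. If $q=D$, then every near pair has
row type or column type.
\end{lema}
\begin{proof}
The assignment of the closed walk $u,f,v,w,u$ to a bridge $u,w,v$ of $(u,L)$ is
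a bijection between the bridges of all near pairs and the quadrangles. By Lemma
\ref{lem:count}, a near pair has $q-1$ bridges on average.

Suppose that $u,w,v$ and $u,w',v'$ are bridges of the same near pair, in
different rows and different columns. Then $u,w,v,v',w',u$ is a pentagon, which
contradicts Lemma \ref{lem:count}. So any two bridges of a near pair share a
row or a column. It follows that they all lie in one row, or all lie in one
column. Their number is therefore at most $\max\{q-1,D-1\}=q-1$. By the
average, every near pair has exactly $q-1$ bridges, and the result follows.
\end{proof}

If all near pairs have row type, then any two vertices at distance two have
exactly two common neighbours. Hence $\G$ is $2$-partially distance-regular.
The number of vertices now forces distance-regularity. The counting below is
modelled on Mulder's characterization of the hypercubes \cite{mulder}.

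\begin{propo}\label{prop:row}
If all near pairs have row type, then $\G\cong H(D,q)$.
\end{propo}
\begin{proof}
Fix a vertex $u$. Call a line through $v\in\G_i(u)$ {\em descending at $v$} if
it meets $\G_{i-1}(u)$. We claim that at least $i$ lines are descending at $v$.

This is clear for $i\le1$. Let $i\ge2$, and let $z\in\G_{i-1}(u)$ be a
neighbour of $v$. By induction there are distinct lines $L_1,\dots,L_{i-1}$
through $z$, with vertices $w_j\in L_j\cap\G_{i-2}(u)$. None of these lines
contains $v$, so $(v,L_j)$ is a near pair with foot $z$. Let $L_j'$ be the row
that holds its bridges. This is a line through $v$ different from $vz$. The row
is full, so there is a bridge $v,w_j',w_j$ with $w_j'\in L_j'$. Then
$w_j'\in\G_{i-1}(u)$, so $L_j'$ is descending at $v$.

Suppose that $L_j'=L_h'$ with $j\ne h$. Then the near pair $(z,L_j')$, with
foot $v$, has the bridges $z,w_j,w_j'$ and $z,w_h,w_h'$. These are in the
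different rows $L_j$ and $L_h$, contrary to the assumption. Thus
$vz,L_1',\dots,L_{i-1}'$ are $i$ distinct descending lines, and the claim is
proven.

A line that is descending at $v$ does not meet $\G_{i+1}(u)$. So $i\le D$, and
$v$ has at least $i$ neighbours in $\G_{i-1}(u)$ and at most $(D-i)(q-1)$ in
$\G_{i+1}(u)$. By counting the edges between $\G_i(u)$ and $\G_{i+1}(u)$, we
find
$$
(i+1)|\G_{i+1}(u)|\le(D-i)(q-1)|\G_i(u)|,
$$
and hence $|\G_i(u)|\le\binom Di(q-1)^i$. As $\G$ is connected and has $q^D$
vertices, all these bounds are attained. Therefore $\G$ is distance-regular
with $c_i=i$ and $b_i=(D-i)(q-1)$. Its local graphs contain no induced hexagon,
so $\G\cong H(D,q)$ by Theorem \ref{thm:egawa}.
\end{proof}

For $q=D$ both types are possible, but they cannot occur together.

\begin{lema}\label{lem:constant}
If $q=D$, then all near pairs have the same type.
\end{lema}
\begin{proof}
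Let $(u,L)$ be a near pair with foot $f$, and let $K$ be the line $uf$. We make
two observations, both of which use that $q\ge3$.
\begin{itemize}
\item[$(a)$] Let $v\in L\setminus\{f\}$. The number of common neighbours of $u$
and $v$ is one more than the number of bridges in column $v$. It is $2$ for row
type, and $1$ or $q$ for column type. The same reasoning applies to the near
pair $(v,K)$ and the vertex $u$. So $(u,L)$ and $(v,K)$ have the same type.
\item[$(b)$] Let $L'\ne K$ be a line through $u$. The number of lines that meet
both $L$ and $L'$ is one more than the number of bridges in row $L'$. It is $2$
for column type, and $1$ or $q$ for row type. The same reasoning applies to the
near pair $(f,L')$ and the line $L$. So $(u,L)$ and $(f,L')$ have the same
type.
\end{itemize}
By $(a)$, the type of $(u,L)$ does not depend on the choice of $u$ in
$K\setminus\{f\}$. By $(b)$, it does not depend on the choice of the line
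$L\ne K$ through $f$. Thus it depends only on the incident pair $(f,K)$. Now
$(a)$ says that $(f,K)$ and $(f,L)$ give the same type, and $(b)$ says that
$(f,K)$ and $(u,K)$ do. Since $\G$ is connected, the type is constant.
\end{proof}

\begin{theo}\label{thm:global}
Let $D\ge2$ and $q\ge3$, and let $\G$ be cospectral with $H(D,q)$ and locally
$DK_{q-1}$. If $q>D$, then $\G\cong H(D,q)$. If $q=D$, then $\G$ is isomorphic
to $H(q,q)$ or to $H(q,q)^*$.
\end{theo}
\begin{proof}
By Lemmas \ref{lem:types} and \ref{lem:constant} and Proposition
\ref{prop:row}, we may assume that $q=D$ and that all near pairs have column
type. In the vertex-line incidence graph, the near pairs are the pairs $(u,L)$
at distance three. Their bridges correspond to the paths $u,L',w,K',v,L$ of
length five, where $L'$ is the row and $v$ is the column. Passing to $\G^*$
reverses these paths, and so interchanges rows and columns. Hence all near
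pairs of $\G^*$ have row type. By Section \ref{sec:lines}, $\G^*$ is cospectral
with $H(q,q)$ and locally $qK_{q-1}$. So $\G^*\cong H(q,q)$ by Proposition
\ref{prop:row}, and $\G\cong\G^{**}\cong H(q,q)^*$.
\end{proof}

The examples in Section \ref{sec:lines} show that the first statement fails for
all $D\ge q\ge3$, so the condition $q>D$ is sharp.

\section{Spectral characterizations}\label{sec:char}

We can now put the two parts together.

\begin{theo}\label{thm:main}
Let $D\ge1$ and $q\ge25D^2$. Then the Hamming graph $H(D,q)$ is determined by
its spectrum.
\end{theo}
\begin{proof}
For $D=1$ the graph is complete, and for $D=2$ this is Shrikhande's theorem
\cite{shr}. For $D\ge3$, a graph cospectral with $H(D,q)$ is locally $DK_{q-1}$
by Theorem \ref{thm:local}. As $q>D$, it is isomorphic to $H(D,q)$ by Theorem
\ref{thm:global}.
\end{proof}

A graph with $d+1$ distinct eigenvalues is distance-regular if it is
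$(d-1)$-partially distance-regular \cite[Proposition 3.4]{ddfgg}, and Problem 1
of \cite{ddfgg} asks how far $d-1$ can be lowered. We do not answer this for
arbitrary spectra. For the spectra (\ref{eq:spec}) with $q\ge25D^2$, however,
no combinatorial assumption is needed at all. For the other values $q>D$, a
condition on the local graphs is enough.

\begin{coro}\label{cor:claw}
Let $q>D\ge2$, and let $\G$ be cospectral with $H(D,q)$. Then the following
statements are equivalent:
\begin{itemize}
\item[{\em(i)}] $\G\cong H(D,q)$,
\item[{\em(ii)}] $\G$ has no induced $K_{1,D+1}$,
\item[{\em(iii)}] $a_1$ is well-defined and $\G$ has no induced $K_{2,1,1}$.
\end{itemize}
\end{coro}
\begin{proof}
Clearly (i) implies (ii) and (iii). By Theorem \ref{thm:global}, it suffices to
show that each of (ii) and (iii) implies that $\G$ is locally $DK_{q-1}$.

Assume (ii). Then $\Delta(u)$ has $D(q-1)$ vertices and independence number at
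most $D$. By Tur\'an's theorem it has at least $\delta(q-2)/2$ edges, with
equality only for $DK_{q-1}$. By (\ref{eq:triangles}), equality holds for every
$u$.

Assume (iii). Then $\Delta(u)$ is a disjoint union of cliques of size $a_1+1$,
and $a_1=q-2$ by (\ref{eq:triangles}).
\end{proof}

We have not tried to optimize the constant $25$, and for $D=3$ the bound
$q\ge36$ of \cite{bdk} is better than ours. The order of magnitude is of more
interest. The estimates in Lemma \ref{lem:psd}$(b)$ lose their force when $q$
is of smaller order than $D^2$, whereas the examples in Section
\ref{sec:lines} stop at $q=D$. This leaves the following problem.

\begin{problem}
For $D\ge3$, determine the smallest $q_0=q_0(D)$ such that $H(D,q)$ is
determined by its spectrum for all $q\ge q_0$.
\end{problem}

By Theorem \ref{thm:main} this number exists, and $D<q_0(D)\le25D^2$.

\end{document}
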